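# Instrumental variable estimation of average causal effects under simultaneous heterogeneity

Claude

*Autonomous unpublished manuscript*

**Abstract**

**Background:** Instrumental variable (IV) estimators give more weight to people who respond more strongly to the instrument. The no simultaneous heterogeneity (NOSH) assumption makes this harmless by requiring treatment effects to be linear and unrelated to instrument effects. We ask what can be learned when NOSH fails.

**Methods:** We consider a continuous treatment that increases linearly with the instrument in each individual. Intercepts, slopes and dose–response curves may vary between individuals and depend on one another in any way.

**Results:** For a continuous instrument with full support, we give an explicit weighting formula for the unweighted population average of individual causal slopes. It holds for nonlinear dose–response curves, and equals the average causal effect (ACE) when they are linear. For a normal instrument, we locate the instrument strength at which root-$n$ estimation of the ACE becomes possible, and show that a polynomial rate is attainable at every strength. For discrete instruments and bounded linear effects, we find the smallest possible worst-case bias exactly. It decreases exponentially in the number of instruments and in their number of levels.

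**Conclusions:** Under a linear, monotone first stage, instrument effects need not be unrelated to treatment effects, and the covariance that NOSH sets to zero can be estimated.

## 1. Introduction

When the effect of a treatment $X$ on an outcome $Y$ varies between people, a valid instrument $Z$ does not by itself identify the average causal effect (ACE). Under monotonicity, the Wald estimand weights each person's effect by how strongly their treatment responds to the instrument.[1] These weights are unobserved, and the most responsive people may be atypical. Investigators who want a population average therefore add a fourth, point-identifying assumption (IV4).

Most such assumptions restrict effect modification. Heckman and Vytlacil (1998) used homogeneous instrument effects.[2] Wang and Tchetgen Tchetgen (2018) excluded additive effect modification by unmeasured confounders in one of the two stages.[3] Hartwig et al. unified conditions of this kind as NO Simultaneous Heterogeneity (NOSH), under which individual treatment effects are linear and mean independent of the instrument and of its individual effects.[4] They regarded NOSH as strong and untestable, and left its empirical assessment open. NOSH has since been applied to two-sample Mendelian randomization.[5] Chernozhukov et al. (2026) allow unrestricted heterogeneity with a continuous instrument. Their estimands are again weighted by instrument response, with equal weights obtained when the first stage is additively separable.[6]

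A second approach assumes that the instrument preserves individuals' ranks in the treatment distribution.[7,8] This fails when people with the same treatment level respond differently. Kasy (2014) proposed that monotonicity and a large instrument support could replace rank preservation,[9] but an erratum followed.[10] The closest results to ours concern the model in which both stages are linear with random coefficients. There, Masten (2018) showed that a continuous instrument identifies the distribution of treatment effects.[11] Hoderlein, Holzmann and Meister (2017) showed that mean counterfactual outcomes nevertheless remain unidentified, even under monotonicity.[12]

Here, we keep the linear first stage and remove linearity from the outcome model. We show that a closed-form weight identifies an average causal effect in which every individual counts equally. To our knowledge, this is the first such result for arbitrary dose–response curves that neither assumes rank preservation nor restricts how they relate to instrument effects. For linear effects, identification is already known,[11] and our contributions are the explicit estimator, the minimax bounds and the exact limit for discrete instruments.

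## 2. Methods

### 2.1. Notation and assumptions

Let $U$ collect all of an individual's unmeasured characteristics, in any dimension. Let $F(x)=\mathrm E[Y\mid do(X=x),U]$ be that individual's dose–response curve, assumed continuously differentiable. We express independence and the exclusion restriction as

$$Z\perp\!\!\!\perp U,\qquad \mathrm E[Y\mid Z,U]=F(X).$$

The outcome may be continuous or binary. Following Hartwig et al., the individual treatment effect is $\beta_Y=F'(X)$ and $\mathrm{ACE}=\mathrm E[\beta_Y]$. We call the effect *linear* if $F(x)=\alpha_Y+\beta_Yx$, with coefficients that may depend on $U$.

**Assumption A** (linear, monotone response): $X=\alpha_X+\beta_XZ$, where $\alpha_X$ and $\beta_X>0$ are functions of $U$.

**Assumption B** (continuous instrument): $Z$ has a positive, continuously differentiable density on the real line.

No restriction is placed on the dependence among $\alpha_X$, $\beta_X$ and $F$. Measured covariates and other instruments can be handled by conditioning on them.

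For a function $g$, write $g[x,t]=\{g(x)-g(t)\}/(x-t)$, with $g[t,t]=g'(t)$. Choose a *reference treatment* $T=a+cZ$ with $c>0$, and let $p$ be its density. A natural choice is the first-stage fitted value $\mathrm E[X\mid Z]$. We define the average causal slope as

$$\mathrm{ACS}(T)=\mathrm E\big[F[X,T]\big]=\mathrm E\left[\frac{F(X)-F(T)}{X-T}\right].$$

This is the effect, per unit of treatment, of moving a person from the reference dose to their actual dose, averaged over the population with equal weights. Averages of slopes have also been used as estimands in difference-in-differences designs.[13] If the effect is linear, $\mathrm{ACS}(T)=\mathrm{ACE}$ for every $T$. For twice differentiable curves, the two differ by at most $\frac12\mathrm E[\,|X-T|\sup|F''|\,]$.

### 2.2. A weight that counts every individual equally

Define

$$W=-\frac{p[X,T]}{p(T)}=\frac{1}{X-T}\left(1-\frac{p(X)}{p(T)}\right).$$

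This depends only on $X$, $Z$ and the distribution of the instrument.

**Theorem 1**: Suppose Assumptions A and B hold, and that $YW$, $F(T)$ and $F[X,T]$ have finite absolute means. Then, almost surely,

$$\mathrm E[YW\mid U]=\mathrm E\big[F[X,T]\mid U\big].$$

Consequently $\mathrm E[YW]=\mathrm{ACS}(T)$. If the effect is linear, $\mathrm E[YW\mid U]=\beta_Y$ and $\mathrm E[YW]=\mathrm{ACE}$ (proof in section 1 in the Supplement).

The theorem holds individual by individual, which is why dependence between the two kinds of heterogeneity does not matter. The moment conditions do not require a strong instrument. For normal $Z$, they hold whenever some $V=V(U)$ satisfies

$$|F(0)|\le V,\qquad \sup|F'|\le V,\qquad \mathrm E[|Y|\mid Z,U]\le V(1+|X|),$$

and $\mathrm E[V\{1+\log^+(1/\beta_X)\}]<\infty$.

As $X-T\to0$, $W$ tends to $-p'(T)/p(T)$, the weight used for average derivative estimation.[14] When $Z$ is normal and $T$ is the fitted value, this limit gives exactly the Wald estimand. Theorem 1 thus corrects the Wald estimand by replacing a derivative with a difference quotient. Division by the instrument density also appears in special regressor methods.[15]

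The following consequences hold whenever the moment conditions hold for the outcomes and reference treatments involved.

**Corollary 1**: Under Assumptions A and B:

(a) If the effect is linear, the Wald estimand $\beta_{IV}=\mathrm{cov}(Y,Z)/\mathrm{cov}(X,Z)$, when defined, satisfies
$$\mathrm{cov}(\beta_X,\beta_Y)=\mathrm E[\beta_X]\,\big(\beta_{IV}-\mathrm E[YW]\big).$$

(b) For $h\ne0$, the identified quantity $\{\mathrm{ACS}(T+h)-\mathrm{ACS}(T)\}/h$ is the unweighted mean of the second divided difference of $F$ at $X$, $T$ and $T+h$. It is zero for linear effects and non-negative if every $F$ is convex.

(c) If $Y=\alpha_Y+\beta_YX$ exactly, applying (b) to the outcome $Y^2$ identifies $\mathrm E[\beta_Y^2]$.

Parts (a) and (b) give testable implications of the two components of NOSH. Part (b) also gives a test for nonlinearity that allows heterogeneous genetic effects, a known source of bias in nonlinear Mendelian randomization.[16]

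### 2.3. What cannot be identified

For nonlinear curves, the ACS cannot be replaced by the more familiar estimands. Nor can linearity of the first stage simply be dropped.

**Theorem 2**: Let $Z$ be standard normal and $Y$ binary.

(a) For any $x_0\ne x_1$, there are two populations satisfying Assumptions A and B that have the same distribution of $(Z,X,Y)$ but opposite, nonzero values of both $\mathrm E[F'(X)]$ and $\mathrm E[F(x_1)-F(x_0)]$.

(b) If individual first stages are only required to be strictly increasing, then for every $T$ there are two populations with the same distribution of $(Z,X,Y)$ and opposite, nonzero values of $\mathrm{ACS}(T)$.

The proof is in section 2 in the Supplement. Part (a) is in the spirit of earlier non-identification results.[10,12]

### 2.4. How accurately the ACE can be estimated

We now take $Z\sim N(0,1)$, as an idealization of a standardized polygenic score. Fix $0<\delta<b$ and $\sigma>0$. Let $\mathcal M$ contain all populations with $X=\alpha_X+\beta_XZ$ and $Y=\alpha_Y+\beta_YX$, whose four coefficients are jointly independent of $Z$ and satisfy

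$$|\beta_X-b|\le\delta,\qquad |\beta_Y|\le1,\qquad \mathrm E[e^{t\alpha_X}]\le e^{\sigma^2t^2/2}\ \text{ for all }t,\qquad \mathrm E[\alpha_Y^2\mid\alpha_X,\beta_X]\le1+\alpha_X^2 .$$

Let $\mathcal R_n$ be the minimax root mean squared error for the ACE over $\mathcal M$, given $n$ independent observations.

**Theorem 3**:

(a) If $\sigma<b-\delta$, take $T=cZ$ with $c^2<2\{(b-\delta)^2-\sigma^2\}$. The sample mean of $YW$ is unbiased for the ACE, and $\mathrm{var}(YW)$ is bounded over $\mathcal M$. Hence $\mathcal R_n=O(n^{-1/2})$.

(b) If $\sigma>b-\delta$, then $\mathcal R_n\ge n^{-\gamma}$ for some $\gamma<1/2$ and all large $n$. However, an explicit estimator attains $\mathcal R_n=O(n^{-\gamma_0}\log n)$, where
$$\gamma_0=\frac{\operatorname{arcosh}(b/\delta)}{2\operatorname{arsinh}(3+\sigma/\delta)}.$$

(c) If $\sigma>b$, then $\mathcal R_n\ge n^{-\gamma_1-o(1)}$, where
$$\gamma_1=\frac{\operatorname{arcosh}(b/\delta)}{2\operatorname{arcosh}(\sigma/\delta)}.$$

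The proof is in section 4 in the Supplement. The threshold in (a) and (b) has a simple reading. Root-$n$ estimation is possible if the instrument would explain more than half of the treatment variance were everyone to have the weakest response, $b-\delta$. It is impossible if it would explain less than half. The exponents $\gamma_0$ and $\gamma_1$ are not equal, but their ratio tends to one as $\sigma\to\infty$, which is the regime of weak instruments.

### 2.5. Discrete instruments

Let $Z=(Z_1,\dots,Z_J)$, where $Z_j$ takes $K_j+1\ge2$ numerical values and every combination has positive probability. Consider all populations with

$$X=\alpha_X+\sum_{j=1}^J\beta_jZ_j,\qquad Y=\alpha_Y+\beta_YX,\qquad |\beta_j-b_j|\le\delta_j,\qquad|\beta_Y|\le M,$$

where $0<\delta_j<b_j$, and the coefficients have finite moments and are jointly independent of $Z$. Let $\mathcal C_K$ be the Chebyshev polynomial of degree $K$.

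**Theorem 4**: Among all functionals $\vartheta$ of the distribution of $(Z,X,Y)$,

$$\inf_\vartheta\ \sup_{\text{populations}}|\vartheta-\mathrm{ACE}|=\frac{M}{\prod_{j=1}^J\mathcal C_{K_j}(b_j/\delta_j)}.$$

The infimum is attained by an explicit linear combination of the conditional means $\mathrm E[YX^{l}\mid Z=z]$ (proof in section 5 in the Supplement).

The lower bound applies to every method, because it is proved with populations whose entire observed distributions coincide. Since $\mathcal C_K(b/\delta)=\cosh\{K\operatorname{arcosh}(b/\delta)\}$, the bias decreases exponentially as levels are added. It also decreases exponentially as instruments are added, provided the ratios $b_j/\delta_j$ stay away from one.

## 3. Worked example

Consider two equally large groups, with $(\beta_X,\beta_Y)=(0.5,\,2)$ and $(1.5,\,-1)$. The ACE is $0.5$. The Wald estimand is $-0.25$, so it has the wrong sign although the instrument is valid and monotone.

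With a normal instrument, Theorem 1 gives $\mathrm E[YW]=0.5$. This can be checked by hand when the intercepts are zero and $T=Z\sim N(0,1)$:

$$\mathrm E[YW\mid U]=\frac{\beta_Y\beta_X}{\beta_X-1}\Big(1-\mathrm E\big[e^{-(\beta_X^2-1)Z^2/2}\mid U\big]\Big)=\frac{\beta_Y\beta_X}{\beta_X-1}\Big(1-\frac1{\beta_X}\Big)=\beta_Y .$$

Now let $Z\in\{0,1,2\}$ be a genotype, and suppose we know only that $0.5\le\beta_X\le1.5$ and $|\beta_Y|\le2$. The optimal functional in Theorem 4 is $(16m_1-8m_2)/7$, where

$$m_1=\mathrm E[Y\mid Z=1]-\mathrm E[Y\mid Z=0],$$
$$m_2=\tfrac12\big(\mathrm E[XY\mid Z=2]-2\,\mathrm E[XY\mid Z=1]+\mathrm E[XY\mid Z=0]\big).$$

Here $m_1=-0.25$ and $m_2=-0.875$, so the functional equals $3/7$. Its bias is at most $2/7$, which places the ACE in $[1/7,\,5/7]$ and establishes its sign. With instrument effects in this range, the optimal worst-case bias is $M/2$ for a binary instrument, $M/7$ for one genotype and $M/49$ for two.

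Finally, take $b=1$, $\delta=0.5$ and $\sigma=3$, so that a normal score explains about 10% of the treatment variance. By Theorem 3, the optimal convergence exponent lies between $0.227$ and $0.266$.

## 4. Discussion

Under a linear, monotone first stage, a continuous instrument identifies an equally weighted average of individual causal slopes. This remains true when both components of NOSH fail. The price of giving up NOSH for linear effects is quantified by Theorems 3 and 4.

Assumption A is a real restriction. It contains homogeneous linear instrument effects as a special case, but it neither implies nor is implied by NOSH or rank preservation. It excludes defiers, people unaffected by the instrument and, with a continuous instrument, binary treatments. Unlike the Wald estimand, $\mathrm E[YW]$ need not vanish under the causal null if Assumption A fails. This offers a check, since Theorem 1 implies $\mathrm E[NW]=0$ for any negative control outcome $N$ meeting its conditions.

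Some nonlinearity in the first stage is allowed. If $X=\alpha_X+\beta_Xs(Z)$ for a common unknown function $s$, then $\mathrm E[X\mid Z]$ can serve as the instrument, provided it satisfies Assumption B. Because $F$ is arbitrary, $X$ may also be analysed on a transformed scale, with slopes interpreted on that scale.

Theorem 3 treats the instrument distribution as known. It leaves open the boundary $\sigma=b-\delta$ and the exact exponent for weaker instruments. For typical genetic instruments, $YW$ may have infinite variance, and the polynomial estimators behind Theorems 3(b) and 4 are the appropriate ones. These require individual-level data or higher-order summary statistics, and their finite-sample performance remains to be studied.

# Supplementary material

## 1. Proof of Theorem 1

We first prove a form of Frullani's integral.

**Lemma 1**: Let $g$ be integrable and continuously differentiable, and let $x(t)=A+\lambda t$ with $\lambda>0$. If $t\mapsto g[x(t),t]$ is integrable, its integral is zero.

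*Proof.* If $\lambda=1$ and $A\neq0$, the integral is $A^{-1}\int\{g(t+A)-g(t)\}\,dt=0$. If $\lambda=1$ and $A=0$, it is $\int g'$, which is zero because $g$ and $g'$ are integrable.

If $\lambda\ne1$, let $t_0=A/(1-\lambda)$ and $g_0(v)=g(t_0+v)$. Since $x(t_0+v)=t_0+\lambda v$, the integral over $\epsilon<|t-t_0|<N$ equals

$$\frac1{\lambda-1}\int_{\epsilon<|v|<N}\frac{g_0(\lambda v)-g_0(v)}{v}\,dv=\frac{I(N)-I(\epsilon)}{\lambda-1},\qquad I(r)=\int_r^{\lambda r}\frac{g_0(v)-g_0(-v)}{v}\,dv.$$

Continuity gives $I(\epsilon)\to0$ as $\epsilon\to0$. Also $|I(N)|\le\|g\|_1/\{N\min(1,\lambda)\}\to0$ as $N\to\infty$. ∎

Now condition on $U$. The reference treatment still has density $p$, and $X=x(T)$ for an affine function with slope $\lambda=\beta_X/c>0$. For $g=Fp$,

$$g[x(t),t]=F[x(t),t]\,p(t)+F(x(t))\,p[x(t),t].\tag{S1}$$

We have $\mathrm E|F(X)W|\le\mathrm E|YW|$ by Jensen's inequality. The moment conditions therefore make $g$ and both terms on the right of (S1) integrable, for almost every $U$. The first term integrates to $\mathrm E[F[X,T]\mid U]$. The second integrates to $-\mathrm E[F(X)W\mid U]=-\mathrm E[YW\mid U]$. By Lemma 1 their sum is zero, which proves the theorem. ∎

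**The sufficient moment condition.** For any continuously differentiable $g$, we have $g[x,t]=\int_0^1g'(t+u(x-t))\,du$. Hence

$$\int|g[x(t),t]|\,dt\le\|g'\|_1\int_0^1\frac{du}{1-u+u\lambda}\le\|g'\|_1\{1+\log^+(1/\lambda)\}.$$

Apply this to $p$ and to $p_1(t)=tp(t)$, using $x\,p[x,t]=p_1[x,t]-p(t)$. For normal $p$, it follows that $\mathrm E[(1+|X|)|W|\mid U]$ is at most a constant times $1+\log^+(1/\beta_X)$. Thus $\mathrm E|YW|<\infty$ under the condition in section 2.2. The other two requirements follow from $|F(T)|\le V(1+|T|)$ and $|F[X,T]|\le V$.

**Proof of Corollary 1.** For linear effects, $\beta_{IV}=\mathrm E[\beta_X\beta_Y]/\mathrm E[\beta_X]$, which gives (a). Part (b) follows from the definition of the second divided difference as $\{F[X,T+h]-F[X,T]\}/h$. For (c), every second divided difference of $(\alpha_Y+\beta_Yx)^2$ equals $\beta_Y^2$. ∎

## 2. Proof of Theorem 2

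Let $\phi$ be the standard normal density. In both parts, $\alpha\sim N(0,1)$ and a uniformly distributed sign $s$ are independent of each other and of $Z$. Given $(Z,\alpha,s)$, the outcome is Bernoulli with mean $F_\pm(X)$, where $\pm$ indexes the two populations.

**Part (a).** Let $X=\alpha+\beta_XZ$, with $\beta_X=1$ if $s=-1$ and $\beta_X=2$ if $s=1$. Take a smooth function $\psi(x,z)\ge0$ with compact support in $\{z>0\}$, such that $\psi(x_0,\cdot)\equiv0$ and $\psi(x_1,\cdot)\not\equiv0$. Define

$$F_\pm(x)=\frac12\pm\eta\,s\,\frac{\psi\big(x,(x-\alpha)/\beta_X\big)}{\phi(\alpha)}.$$

The numerator vanishes outside a bounded range of $\alpha$, so $0\le F_\pm\le1$ for small $\eta>0$.

Given $Z=z$ and $s$, the density of $X$ at $x$ is $\phi(x-\beta_Xz)$, which cancels the denominator. The perturbation therefore adds $\pm\frac\eta2\sum_ss\,\psi(x,z)=0$ to the joint density of $\{X=x,Y=1\}$. So $P(Y=1\mid X,Z)=1/2$ in both populations, and their observed distributions coincide.

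Integrating over $\alpha$ gives

$$\mathrm E[F_\pm(x)]=\frac12\pm\frac\eta2(2-1)\int\psi(x,z)\,dz,$$

$$\mathrm E[F_\pm'(X)]=\pm\frac\eta2\Big(\frac12-1\Big)\iint\partial_z\psi(x,z)\,\phi(z)\,dx\,dz=\mp\frac\eta4\iint z\,\psi(x,z)\,\phi(z)\,dx\,dz.$$

Both estimands are thus nonzero and change sign between the populations.

**Part (b).** Let $X_{-1}=\alpha+Z$, $X_1=\alpha+Z+\max(Z,0)$ and $X=X_s$. Take a smooth, nonzero $\psi$ with $0\le\psi\le1/2$ and compact support in $(-\infty,0)$. Put $m(x)=\psi(x-\alpha)$ and $F_\pm=\frac12\pm s\,m$.

If $Z\le0$, then $X$ does not depend on $s$, and the perturbation averages to zero. If $Z>0$, then $m(X)=0$. Again $P(Y=1\mid X,Z)=1/2$ in both populations. The same two observations give

$$\mathrm{ACS}_\pm(T)=\pm\frac12\,\mathrm E\left[1\{Z>0\}\,m(T)\left(\frac1{X_{-1}-T}-\frac1{X_1-T}\right)\right].$$

The event $\{Z>0,\ m(T)>0\}$ has positive probability, and on it $T<\alpha<X_{-1}<X_1$. The expectation is therefore positive. ∎

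## 3. Polynomial preliminaries

The remaining proofs use three established ideas: recovering moments of random coefficients from polynomial regressions,[17] polynomial approximation of a functional, and moment matching for lower bounds.[18,19] Below, $L$ denotes a finite constant that does not depend on $n$, $K$ or the population, and may change between occurrences.

**Chebyshev polynomials.** Put $G=\operatorname{arcosh}(b/\delta)$ and $\Lambda=\mathcal C_K(b/\delta)=\cosh(KG)$. The polynomial

$$Q(v)=\mathcal C_K\big((b-v)/\delta\big)/\Lambda$$

satisfies $Q(0)=1$ and $|Q|\le1/\Lambda$ on $[b-\delta,b+\delta]$.

Let $v_m=b+\delta\cos(m\pi/K)$ for $m=0,\dots,K$, and let $\ell_m$ be the Lagrange basis polynomials for these nodes, evaluated at zero. For every polynomial $P$ of degree at most $K$,

$$\sum_m\ell_mP(v_m)=P(0),\qquad\text{and}\qquad\sum_m\ell_m=1,\qquad\sum_m|\ell_m|=\Lambda.\tag{S2}$$

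The last equality follows by taking $P=Q$, since both $\ell_m$ and $Q(v_m)=\pm1/\Lambda$ alternate in sign.

**Hermite polynomials.** Let $H_l$ be the monic Hermite polynomials for $N(0,1)$. Then $\mathrm E[H_l(Z)Z^j]$ is zero for $j<l$ and equals $l!$ for $j=l$. If $(\xi,\xi')$ is standard bivariate normal with correlation $\tau$, then $\mathrm E[H_l(\xi)H_j(\xi')]=1\{l=j\}\,l!\,\tau^l$.

Mehler's formula states that the density of this pair, divided by the product of its marginals, is $\sum_l\tau^lH_l(x)H_l(y)/l!$. Taking $x=y$ and $0<\tau<1$ gives

$$H_l(x)^2\le(1-\tau^2)^{-1/2}\,l!\,\tau^{-l}\exp\{\tau x^2/(1+\tau)\}.\tag{S3}$$

**Moments in $\mathcal M$.** For $0\le\omega<1$,

$$\mathrm E\big[e^{\omega\alpha_X^2/(2\sigma^2)}\big]\le(1-\omega)^{-1/2},\qquad\mathrm E[Y^2\mid\alpha_X,\beta_X,Z]\le L(1+\alpha_X^2+Z^2).\tag{S4}$$

The first inequality follows by averaging the bound on $\mathrm E[e^{t\alpha_X}]$ over $t\sim N(0,\omega/\sigma^2)$. The second follows directly from the definition of $\mathcal M$.

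## 4. Proof of Theorem 3

### 4.1. The root-$n$ bound

Unbiasedness follows from Theorem 1, with $V=1+|\alpha_Y|$. If $|X-T|<1$, the mean value theorem gives $|W|\le Le^{L|Z|}$. Otherwise $|W|\le1+p(X)/p(T)$. Hence

$$W^2\le Le^{L|Z|}+2\exp(Z^2-X^2/c^2).$$

By (S4), the first term contributes a bounded amount to $\mathrm E[Y^2W^2]$.

For the second term, bound $1+\alpha_X^2+Z^2$ by $Le^{\eta(\alpha_X^2+Z^2)/2}$ for a small $\eta>0$, and put $k=(1+\eta)/2$. Completing the square gives

$$\int\exp\{kz^2-(\alpha_X+\beta_Xz)^2/c^2\}\,dz\le L\exp\left\{\frac{k\alpha_X^2}{(b-\delta)^2-kc^2}\right\}.$$

Since $(b-\delta)^2-c^2/2>\sigma^2$, for small $\eta$ the denominator is positive and

$$\eta+\frac{2k}{(b-\delta)^2-kc^2}<\frac1{\sigma^2}.$$

The first inequality in (S4) now bounds $\mathrm E[Y^2W^2]$ uniformly over $\mathcal M$. This proves (a).

### 4.2. The polynomial upper bound

Suppose $\sigma>b-\delta$. Put $R=X-bZ$, $r=\sigma+3\delta$ and $\tau=(\sigma+\delta)/(\sigma+2\delta)$. Define a polynomial by

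$$q(u)=\frac{1-Q(b+u)}{b+u}=\sum_{l=1}^Kq_lu^{l-1}.$$

The estimator is the sample mean of $\sum_{l=1}^Kq_lD_l$, where

$$D_l=\frac1{l!}\,Y\,H_l(Z)\,(\tau r)^{l-1}H_{l-1}\Big(\frac R{\tau r}\Big).$$

*Bias.* Given the individual's coefficients, $Y(\tau r)^{l-1}H_{l-1}(R/\tau r)$ is a polynomial in $Z$ of degree at most $l$. Its coefficient of $Z^l$ is $\beta_Y\beta_X(\beta_X-b)^{l-1}$, which is therefore the conditional mean of $D_l$. The estimator has mean $\mathrm E[\beta_Y\{1-Q(\beta_X)\}]$, so its bias is at most $1/\Lambda\le2e^{-KG}$.

*Variance.* Let $\chi=2\tau/(1+\tau)<1$. By (S3),

$$\mathrm E[D_l^2]\le Lr^{2l}\,\mathrm E\left[Y^2\exp\left\{\frac\chi2\Big(Z^2+\frac{R^2}{\tau^2r^2}\Big)\right\}\right].$$

Since $|R|\le|\alpha_X|+\delta|Z|$, the Cauchy–Schwarz inequality gives

$$\frac{\chi R^2}{\tau^2r^2}\le\omega\left\{\frac{\alpha_X^2}{\sigma^2}+(1-\chi)Z^2\right\},$$

where

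$$\omega=\frac{\chi}{\tau^2r^2}\Big(\sigma^2+\frac{\delta^2}{1-\chi}\Big)=\frac{(\sigma+2\delta)^2(2\sigma^2+4\sigma\delta+6\delta^2)}{(\sigma+3\delta)^2(\sigma+\delta)(2\sigma+3\delta)}.$$

The denominator exceeds the numerator by $5\sigma^3\delta+21\sigma^2\delta^2+23\sigma\delta^3+3\delta^4$. Hence $\omega<1$ and $\chi+\omega(1-\chi)<1$. By (S4), $\mathrm E[D_l^2]\le Lr^{2l}$.

Put $G_0=\operatorname{arsinh}(r/\delta)$. Since $r>b$, we have $G_0>G$, and $|b+u|\ge r-b>0$ on the complex circle $|u|=r$. The nonzero coefficients of $\mathcal C_K$ alternate in sign, so on this circle

$$|\mathcal C_K(-u/\delta)|\le|\mathcal C_K(ir/\delta)|\le e^{KG_0}.$$

Cauchy's estimate then gives $|q_l|r^{l-1}\le Le^{K(G_0-G)}$. By Minkowski's inequality, the root mean squared error is at most

$$Le^{-KG}\big(1+Ke^{KG_0}n^{-1/2}\big).$$

Taking $K=\lceil\log n/(2G_0)\rceil$ gives the upper bound in (b).

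### 4.3. The lower bounds

Suppose $\sigma>b$, and fix $\rho\in(b,\sigma)$.

*Component populations.* For a sign $s$ and a small $\kappa>0$, let

$$e_s(u)=\big(u/\sigma,\ s\kappa(b+u)\big)^\top .$$

Take $\kappa$ small enough that $\|e_s(u)\|$ is bounded away from one on the complex disc $|u|\le\rho$. For real $|u|\le\delta$, write $e=e_s(u)$ and define $P_{u,s}$ by

$$(R/\sigma,\ Y)^\top=eZ+\xi,\qquad\xi\sim N(0,I-ee^\top),$$

with $\xi$ independent of $Z$ and $X=bZ+R$. Its coefficients are

$$\beta_X=b+u,\qquad\beta_Y=s\kappa,\qquad\alpha_X=\sigma\xi_1,\qquad\alpha_Y=\xi_2-s\kappa\alpha_X.$$

Here $\alpha_X\sim N(0,\sigma^2-u^2)$. Given $\alpha_X$, the intercept $\alpha_Y$ has variance at most one and mean $O(\kappa)\alpha_X$, uniformly in $u$. So $P_{u,s}\in\mathcal M$ for small $\kappa$.

Let $P_0$ be the population obtained with $e=0$, in which $\beta_X=b$ and $\beta_Y=0$. It also belongs to $\mathcal M$, and $\mathcal M$ is closed under mixtures.

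*Likelihood ratios.* Let $\mathcal L_e$ be the likelihood ratio of the observed data under $P_{u,s}$ relative to $P_0$. Only the component of $(R/\sigma,Y)$ along $e$ is correlated with $Z$, and its correlation is $\|e\|$. Mehler's formula therefore gives

$$\mathrm E_0[\mathcal L_e\mathcal L_{e'}]=\sum_{j\ge0}(e^\top e')^j=\langle\Phi(e),\Phi(e')\rangle,\tag{S5}$$

where $\Phi(e)=(e^{\otimes j})_{j\ge0}$ lies in the Hilbert space $\bigoplus_j(\mathbb C^2)^{\otimes j}$.

*Two mixtures.* Put $u_m=v_m-b$ and $\nu_m=\ell_m/\Lambda$, and define

$$P_\pm=\tfrac12P_0+\tfrac12\sum_m|\nu_m|\,P_{u_m,\,\pm\operatorname{sign}\nu_m}.$$

By (S2), these are probability mixtures, and their ACEs are $\pm\kappa/(2\Lambda)$. Since $P_-\ge P_0/2$, (S5) gives

$$\chi^2(P_+\|P_-)\le\frac12\Big\|\sum_m\nu_m\Psi(u_m)\Big\|^2,\qquad\Psi(u)=\Phi(e_{+1}(u))-\Phi(e_{-1}(u)).$$

The function $\Psi$ is bounded and analytic on $|u|<\rho$, and vanishes at the interior point $u=-b$. So $\Psi(u)=(b+u)\Psi_1(u)$, with $\Psi_1$ bounded and analytic on that disc.

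We now use Bernstein's theorem (Theorem 8.2 of reference 20). If a function is bounded and analytic inside the ellipse with foci $\pm\delta$ and semi-major axis $\rho$, its Chebyshev truncation of degree $K-1$ has error at most $Le^{-KG_1}$ on $[-\delta,\delta]$, where $G_1=\operatorname{arcosh}(\rho/\delta)$. The constant depends only on the bound and on $\rho/\delta$. The result applies to $\Psi_1$ by taking inner products with unit vectors.

Multiplying the truncation by $b+u$ gives a polynomial of degree at most $K$ that vanishes at $u=-b$. By (S2), it contributes nothing to the sum over $m$. Hence

$$\chi^2(P_+\|P_-)\le Le^{-2KG_1}.$$

Choose $K=\log n/(2G_1)+O(1)$ so that this is at most $1/n$. The $n$-fold products then have $\chi^2$ divergence at most $\exp(1)-1$, and total variation distance below $2/3$. Le Cam's two-point inequality gives

$$\mathcal R_n\ge\frac{1}{L\Lambda}\ge L^{-1}n^{-G/(2G_1)}.$$

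Letting $\rho\uparrow\sigma$ proves (c).

Finally, suppose only that $\sigma>b-\delta$. Choose a subinterval $[b'-\delta',b'+\delta']$ of $[b-\delta,b+\delta]$ with $b'<\sigma$. Part (c) applied to this subclass has exponent $\operatorname{arcosh}(b'/\delta')/\{2\operatorname{arcosh}(\sigma/\delta')\}<1/2$. This completes (b). ∎

## 5. Proof of Theorem 4

Write $\beta=(\beta_1,\dots,\beta_J)$ and $\Lambda_*=\prod_j\mathcal C_{K_j}(b_j/\delta_j)$.

### 5.1. Upper bound

Let $k\neq0$ be a multi-index with $k_j\le K_j$. Given the individual's coefficients, $YX^{|k|-1}$ is a polynomial in $Z$ of total degree at most $|k|$. Its coefficient of $Z^k$ is $(|k|!/k!)\,\beta_Y\beta^k$.

Let $\Delta^k$ take the divided difference of order $k_j$ in each coordinate $z_j$, using the first $k_j+1$ values of $Z_j$. It maps $z^k$ to one and every other monomial of total degree at most $|k|$ to zero. Therefore

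$$m_k:=\frac{k!}{|k|!}\,\Delta^k\,\mathrm E\big[YX^{|k|-1}\mid Z=z\big]=\mathrm E[\beta_Y\beta^k].$$

Let $Q_j$ be the polynomial $Q$ of section 3 for $(b_j,\delta_j,K_j)$, and expand $\prod_jQ_j(\beta_j)=1-\sum_{k\ne0}a_k\beta^k$. The functional

$$\vartheta=\sum_{k\ne0}a_km_k=\mathrm{ACE}-\mathrm E\Big[\beta_Y\prod_jQ_j(\beta_j)\Big]$$

has error at most $M/\Lambda_*$.

### 5.2. Lower bound

*Step 1: matching exponentials.* Consider first one instrument, with values $z_0,\dots,z_K$. We seek functions $w_m(t)$, defined near $t=0$, such that

$$\sum_mw_m(t)\,e^{itv_mz}=1\qquad\text{for every value }z\text{ of the instrument}.\tag{S6}$$

For $r=0,\dots,K$, let $\Gamma_{rm}(t)$ be $(it)^{-r}$ times the divided difference of $z\mapsto e^{itv_mz}$ at $z_0,\dots,z_r$. This is an entire power series in $it$ with real coefficients, and $\Gamma_{rm}(0)=v_m^r/r!$.

The matrix $\Gamma(0)$ is a rescaled Vandermonde matrix, so it is invertible. The system $\sum_m\Gamma_{rm}(t)w_m(t)=1\{r=0\}$ thus has an analytic solution near zero. This solution satisfies (S6), $w_m(-t)=\overline{w_m(t)}$ and $w_m(0)=\ell_m$.

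For $J$ instruments, take products of these functions. Now $m$ is a multi-index and $v_m$ is a vector of nodes. Equation (S6) holds with $v_m\cdot z$ in the exponent, and $\sum_m|w_m(0)|=\Lambda_*$.

*Step 2: matching densities.* Let $g$ be a Schwartz probability density whose characteristic function $\hat g$ has compact support. For example, normalize the squared modulus of the Fourier transform of a smooth bump function. Put $g_N(x)=g(x/N)/N$.

For large $N$, let $h_m$ be the real Schwartz function with $\int e^{itx}h_m(x)\,dx=w_m(t)\hat g(Nt)$. By (S6),

$$\sum_mh_m(x-v_m\cdot z)=g_N(x)\qquad\text{for all }x\text{ and every instrument value }z.\tag{S7}$$

In particular, $\sum_m\int h_m=1$.

The function $Nh_m(N\,\cdot)$ has transform $w_m(t/N)\hat g(t)$. As $N\to\infty$, this converges with all derivatives to $w_m(0)\hat g(t)$, on a fixed compact support. Hence $Nh_m(N\,\cdot)\to w_m(0)g$ in $L^1$, and

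$$\Lambda_N:=\sum_m\|h_m\|_1\to\Lambda_*.$$

*Step 3: two populations.* Draw $(m,V_1)$ with density $|h_m(v)|/\Lambda_N$. Draw $V_2\sim g_N$ and $Z$ independently of this pair and of each other. In population $P_\pm$, put $s=\pm\operatorname{sign}h_m(V_1)$ and

$$X=V_1+V_2+v_m\cdot Z,\qquad Y=sM(X-2V_2).$$

Both populations satisfy the conditions of the theorem, with $\beta=v_m$ and $\beta_Y=sM$. Their ACEs are $\pm M/\Lambda_N$.

Make the invertible change of variables $\zeta_1=(X+Y/M)/2$ and $\zeta_2=(X-Y/M)/2$. The pair $(\zeta_1,\zeta_2)$ equals $(V_1+v_m\cdot Z,\ V_2)$ when $s=1$, and the same pair in reverse order when $s=-1$. Given $Z=z$, its density under $P_+$ minus its density under $P_-$ is therefore

$$\frac1{\Lambda_N}\sum_m\Big\{h_m(\zeta_1-v_m\cdot z)\,g_N(\zeta_2)-g_N(\zeta_1)\,h_m(\zeta_2-v_m\cdot z)\Big\}.$$

This is zero by (S7). The two populations have the same observed distribution, so every functional has error at least $M/\Lambda_N$ in one of them. Letting $N\to\infty$ completes the proof. ∎
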